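\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Persistence exponents of Gaussian MA(1)-processes:\\ a convergent series for the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_\rho$ be the persistence exponent of the Gaussian moving average $X_n=\rho\xi_{n-1}+\xi_n$. Aurzada, Bothe, Druet, Kettner and Profeta represented $\lambda_\rho$ by a power series for $|\rho|<0.332$. We prove that this series, rearranged in powers of the correlation $\rho/(1+\rho^2)$, converges absolutely to $\lambda_\rho$ for every real $\rho$. The rearranged series has radius of convergence exactly $1/2$. We determine the asymptotics of its coefficients and the behaviour of $\lambda_\rho$ at $\rho=-1$. For the original series we show that the radius lies between $1/\sqrt3$ and $1$, and we prove two formulas conjectured for its coefficients.
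\end{abstract}

\section{Introduction}
\subsection{Persistence probabilities for moving average processes}
Let $(\xi_i)$ be independent random variables with the standard normal law $\gamma$ and density $\phi$. For $\rho\in\R$ put $X_n:=\rho\xi_{n-1}+\xi_n$ and
\[
p_n:=\PP(X_1\ge0,\dots,X_n\ge0),\qquad p_0:=1,\qquad \lambda_\rho:=\lim_{n\to\infty}p_n^{1/n}.
\]
The limit is called the persistence exponent. For $\rho\ne-1$ it exists and is positive \cite[Section~2.1]{AMZ}. For $\rho=-1$ we have $p_n=1/(n+1)!$, so $\lambda_{-1}=0$. Background on persistence can be found in \cite{AS,BMS}.

The MA(1) problem goes back to \cite{MD}, see also \cite{KK,AMZ}. It is explicitly solvable for uniform and Laplace innovations \cite{AR1,AR2,AW}. For Gaussian innovations, the closest earlier work is that of Aurzada, Bothe, Druet, Kettner and Profeta \cite{ABDKP}. Adapting the perturbation approach of \cite{AK}, they prove
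\begin{equation}\label{eq:K}
\lambda_\rho=\sum_{n=0}^\infty K_n\rho^n\qquad\text{for }|\rho|<0.332
\end{equation}
and give a recursion for the $K_n$. We know of no later improvement of this range. A formal expansion of the exponent of a general stationary Gaussian sequence in terms of its correlations was computed to order $14$ by Ehrhardt and Bray \cite{EB}. We show that for MA(1)-processes this expansion converges to the exponent for all parameter values.

\subsection{The eigenvalue problem}
Besides $\rho$ we use the parameters
\[
q:=-\rho,\qquad s:=\frac{\rho}{1+\rho^2},\qquad \zeta:=\frac{1+\rho}{1-\rho},\qquad\text{so that}\quad \zeta^2=\frac{1+2s}{1-2s}.
\]
The correlation matrix of $(X_n)$ is tridiagonal with off-diagonal entries $s$. Hence $\lambda_\rho=\ell(s)$ for a function $\ell$ on $[-\frac12,\frac12]$. For complex parameters, the disc $|\rho|<1$ corresponds conformally to the half-plane $\re\zeta>0$, and the disc $|s|<\frac12$ to the sector $|\arg\zeta|<\frac\pi4$.

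By \cite{AMZ}, $\lambda_\rho$ is the leading eigenvalue of $S_\rho f(x):=\int_{-\rho x}^\infty f(y)\phi(y)\dd y$. To continue it analytically, we have to keep it apart from the other eigenvalues. Away from $\rho=-1$ we reduce the problem to a perturbed quadratic equation. Near $\rho=-1$ this reduction is too coarse. There we shift a Fourier integral for $p_n$ to its saddle point, which gives a different operator whose leading eigenvalue can be isolated in a whole sector with vertex $\zeta=0$.

\medskip
Section~\ref{sec:main} contains the results. Sections~\ref{sec:away} and~\ref{sec:near} treat the two parameter regions, and Section~\ref{sec:proofs} combines them and studies the coefficients. Section~\ref{sec:radius} concerns the radius of convergence of \eqref{eq:K}.

\section{Main results}\label{sec:main}
The first theorem removes the restriction on $\rho$.

\begin{theorem}\label{thm:all}
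Let $C_0:=\frac12$ and $C_n:=\sum_{0\le i<n/2}\frac{n-2i}{n}\binom ni K_{n-2i}$ for $n\ge1$. Then
\begin{equation}\label{eq:C}
\lambda_\rho=\sum_{n=0}^\infty C_n\Big(\frac{\rho}{1+\rho^2}\Big)^n\qquad\text{for all }\rho\in\R,
\end{equation}
with absolute and uniform convergence. Moreover,
\begin{equation}\label{eq:Casy}
C_n=(-1)^{n-1}\frac{\sqrt e}{2\pi}\,\frac{2^n}{n^{3/2}}\big(1+O(n^{-1/2})\big),
\end{equation}
so $\sum C_ns^n$ has radius of convergence exactly $\frac12$, and
\begin{equation}\label{eq:edge}
\lambda_\rho=\sqrt{\frac{e}{2\pi}}\,|1+\rho|+O\big((1+\rho)^2\big)\qquad\text{as }\rho\to-1.
\end{equation}
\end{theorem}

In particular, $\lambda_\rho$ is real analytic on $\R\setminus\{-1,1\}$, and the recursion of \cite{ABDKP} determines it everywhere. The second theorem concerns the series \eqref{eq:K} without rearrangement.

\begin{theorem}\label{thm:radius}
The radius of convergence $r_0$ of $\sum K_n\rho^n$ satisfies
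\[
0.577\ldots=1/\sqrt3\le r_0\le1,
\]
and the sum equals $\lambda_\rho$ for all $\rho\in(-r_0,r_0)$.
\end{theorem}

We expect that $r_0=1$, but we have not been able to prove this. The last theorem confirms the two patterns conjectured at the end of \cite[Section~2]{ABDKP}.

\begin{theorem}\label{thm:coeff}
Let $\tau_n:=\frac{(-2)^{n-1}}{n}\binom{2n-2}{n-1}\pi^{-n}$. Then $K_1=\tau_1$, $K_2=\tau_2$, and for $n\ge3$
\[
K_n=\tau_n-\frac{8n-19}{6}\,\tau_{n-2}+\sum_{2\le i<n/2}c_{n,i}\,\pi^{-(n-2i)}
\]
with rational numbers $c_{n,i}$.
\end{theorem}

Throughout, $h_n:=(-1)^n\phi^{(n)}/\phi$ are the Hermite polynomials, and $\hh_n:=h_n/\sqrt{n!}$ is the associated orthonormal basis of $L^2(\gamma)$. We repeatedly use Pringsheim's theorem \cite[Theorem~IV.6]{FS}: a power series with non-negative coefficients and radius $R\in(0,\infty)$ is singular at $R$.

\section{The exponent away from $\rho=-1$}\label{sec:away}
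Let $\HH:=\{\Lambda\in\C:\re\Lambda\ge\frac12\}$, and let $d(w)$ be the distance of $w\in\C$ from $(-\infty,-\frac\pi8]$. We note that
\begin{equation}\label{eq:sinh}
\sinh d(w)\ge\sinh|\im w|\ge|\im\sin w|.
\end{equation}

\begin{lemma}\label{lem:rouche}
Let $E$ be holomorphic near $\HH$ with $\frac\pi2\sup_\HH|E|<d(w)$. Then $\Lambda^2-\Lambda-\frac2\pi w+E(\Lambda)$ has exactly one zero in $\HH$. It is simple and does not lie on $\partial\HH$.
\end{lemma}

\begin{proof}
The function $\Lambda^2-\Lambda$ maps $\partial\HH$ onto $(-\infty,-\frac14]$, and it maps the interior of $\HH$ conformally onto the complement of this ray. Apply Rouch\'e's theorem on large half-discs.
\end{proof}

\begin{proposition}\label{prop:away}
For some $\varepsilon>0$, the function $\ell$ extends from the real points of
\[
\mathcal A:=\big\{s:|s|\le\tfrac12,\ |1+2s|\ge(\tfrac14-\varepsilon)|1-2s|\big\}
\]
to a function on $\mathcal A$ that is holomorphic in the interior, is $C^\infty$ up to the boundary, and satisfies $\re\ell>\frac14$.
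\end{proposition}

\begin{proof}
\emph{Step 1: a renewal identity.}
Regard $p_n=p_n(s)$ as the orthant probability for the tridiagonal correlation matrix. It is real analytic where this matrix is positive definite, that is, for $|s|<R_n:=1/(2\cos\frac{\pi}{n+1})$. Differentiating a Gaussian density with respect to the covariance of the coordinates $j$ and $j+1$ amounts to applying $\partial_j\partial_{j+1}$. So the Taylor series of $2^np_n$ at $0$ is the classical tetrachoric series (cf.\ \cite{EB})
\begin{equation}\label{eq:tetra}
\sum_{l_1,\dots,l_{n-1}\ge0}\ \prod_{j=1}^{n-1}\frac{s^{l_j}}{l_j!}\prod_{j=1}^n\mu(l_{j-1}+l_j),\qquad \mu(l):=2\int_0^\infty h_l\dd\gamma,
\end{equation}
where $l_0=l_n=0$. We have $\mu(0)=1$. For $l\ge1$, the number $\mu(l)=2\phi(0)h_{l-1}(0)$ vanishes if $l$ is even and has sign $(-1)^{(l-1)/2}$ if $l$ is odd.

Consider a non-zero term with $n\ge2$ and $l_1,\dots,l_{n-1}\ge1$. Then $l_j\equiv j\pmod 2$ for all $j$. Hence $n=2k$ is even, $\sum l_j\equiv k\pmod 2$ and $\sum l_j\ge3k-2$. The coefficient has sign $(-1)^{\sum l_j-k}=1$. Let $N_k(s)$ be the sum of these terms. It has non-negative coefficients, satisfies $N_k(-s)=(-1)^kN_k(s)$, and is divisible by $s^4$ if $k\ge2$. Cutting \eqref{eq:tetra} at the indices with $l_j=0$ gives the formal identity
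\begin{equation}\label{eq:renewal}
\sum_{n=0}^\infty2^np_n(s)z^n=\Big(1-z-\sum_{k=1}^\infty N_k(s)z^{2k}\Big)^{-1}.
\end{equation}
Thus \eqref{eq:tetra} has non-negative coefficients, and by Pringsheim's theorem it converges to $2^np_n(s)$ for $|s|<R_n$. In particular, $N_k\le4^kp_{2k}\le4^k$ on $[0,R_{2k})$. Also, $N_1(s)=4p_2(s)-1=\frac2\pi\arcsin s$.

At $s=-\frac12$, the left side of \eqref{eq:renewal} is $(e^{2z}-1)/(2z)$. By parity, we obtain
\[
\sum_{k=1}^\infty N_k(\tfrac12)z^{2k}=1-z\cot z,\qquad\text{and so}\qquad N_k(\tfrac12)=O(\pi^{-2k}).
\]

\emph{Step 2: locating the zero.}
Put $E(s,\Lambda):=-\sum_{k\ge2}N_k(s)\Lambda^{2-2k}$ and $w:=\arcsin s$. For $z=1/\Lambda$, the bracket in \eqref{eq:renewal} vanishes if and only if
\begin{equation}\label{eq:quad}
\Lambda^2-\Lambda-\tfrac2\pi w+E(s,\Lambda)=0.
\end{equation}
For $R:=|s|\le\frac12$ and $\Lambda\in\HH$,
\[
\frac\pi2|E|\le\frac\pi2(2R)^4\Big(\frac{1-2\cot2}{4}-\frac13\Big)\le0.229\,(2R)^4=:\delta(R).
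\]
We claim that $d(w)>\delta(R)$ whenever $|1+2s|\ge\frac14|1-2s|$, that is, whenever $-\re s\le\frac{15}{68}(1+4R^2)$.

If $\re s\ge0$, then $d(w)\ge\frac\pi8>0.229$. If $R\le\frac13$, then $d(w)\ge\frac\pi8-\arcsin\frac13>0.05>\delta(\frac13)$. In the remaining case, \eqref{eq:sinh} gives
\[
\sinh^2d(w)\ge(\im s)^2\ge R^2-\big(\tfrac{15}{68}\big)^2(1+4R^2)^2.
\]
The right side is concave in $R^2$, while $\sinh^2\delta(R)$ is convex in $R^2$. So it suffices to compare them at $R=\frac13$, where $0.009>0.003$, and at $R=\frac12$, where $0.055>0.054$. This proves the claim. By compactness it remains true on $\mathcal A$ for small $\varepsilon$.

By Lemma~\ref{lem:rouche}, for $s\in\mathcal A$ equation \eqref{eq:quad} has a unique solution $\Lambda(s)\in\HH$. As a simple interior zero, it is continuous on $\mathcal A$ and holomorphic inside. For real $s$ it is real by uniqueness, and $1/\Lambda(s)$ is the smallest positive singularity of \eqref{eq:renewal}. Pringsheim's theorem gives $\Lambda(s)=2\ell(s)$.

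\emph{Step 3: smoothness.}
Let $R_k':=\frac12(2R_{2k})^{1/8}$, so that $R_k'\ge\frac12+ck^{-2}$ for some $c>0$. Since $\log N_k(s)$ is convex in $\log s$,
\[
N_k(R_k')\le N_k(\tfrac12)^{7/8}\,4^{k/8}=O(6^{-k}).
\]
Cauchy's estimates give $N_k^{(j)}(s)=O(k^{2j}6^{-k})$ uniformly on $|s|\le\frac12$, for each $j$. As $|\Lambda|^{-2}\le4$, all derivatives of $E$ are continuous on $\{|s|\le\frac12\}\times\HH$. Implicit differentiation of \eqref{eq:quad} shows that all derivatives of $\Lambda$ extend continuously to $\mathcal A$.
\end{proof}

\section{The exponent near $\rho=-1$}\label{sec:near}
We now work in the sector
\[
\mathcal S:=\{\zeta\in\C:|\zeta|<\tfrac12,\ |\zeta|<1.42\re\zeta\}.
\]
Its half-angle exceeds $\frac\pi4$, because $1.42>\sqrt2$.

\begin{proposition}\label{prop:near}
There is a zero-free holomorphic function $\nu$ on $\mathcal S$ with $\nu(\zeta)=1+O(|\zeta|)$ such that $\lambda_\rho=\sqrt{e/(2\pi)}\,(1+\rho)\,\nu(\zeta)$ for real $\zeta\in\mathcal S$.
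\end{proposition}

Recall that $q=-\rho=\frac{1-\zeta}{1+\zeta}$. Define the Mehler operator on $L^2(\gamma)$ by $\Gamma_z\hh_n:=z^n\hh_n$. For $0<q<1$ it acts as $\Gamma_qf(y)=\EE f(qy+\sqrt{1-q^2}\,\xi_0)$. With principal square roots, put
\[
U(v):=\frac{e^{iv}}{1+iv},\qquad U_\zeta(y):=U(\sqrt\zeta\,y),\qquad M_\zeta:=\Gamma_{\sqrt q}\,U_\zeta\,\Gamma_{\sqrt q},
\]
where $U_\zeta$ acts by multiplication. For $0<\zeta<1$, the function $U_\zeta$ is bounded and $M_\zeta$ is of trace class.

\begin{lemma}\label{lem:fourier}
Let $0<\zeta<1$, and suppose that $M_\zeta$ has exactly one eigenvalue $\nu\ne0$ of maximal modulus. Then $\lambda_\rho=c\nu$, where $c:=(1-q)\sqrt{e/(2\pi)}$.
\end{lemma}

\begin{proof}
Let $Z$ be a non-degenerate centred Gaussian vector, $\beta>0$ and $w_j:=\beta(1+iv_j)$. Apply Parseval's identity to $e^{-\beta\sum z_j}\mathbf 1_{z\ge0}$ and to $e^{\beta\sum z_j}$ times the density of $Z$. This gives
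\[
\PP(Z_1\ge0,\dots,Z_n\ge0)=\int_{\R^n}\exp\Big(\frac12\EE\Big(\sum_jw_jZ_j\Big)^2\Big)\prod_{j=1}^n\frac{\dd v_j}{2\pi(1+iv_j)}.
\]
We choose $\beta=1/(1-q)$, so that $w_j-qw_{j+1}=1+i\frac{v_j-qv_{j+1}}{1-q}$. In the variable $v=\sqrt\zeta\,y$, the operator $\Gamma_q$ has transition density $k(v',v):=\frac1{1-q}\phi\big(\frac{v-qv'}{1-q}\big)$.

First take $Z_j=\xi_j-q\xi_{j-1}$ with indices modulo $n\ge2$. Then $\EE(\sum w_jZ_j)^2=\sum(w_j-qw_{j+1})^2$, and the probability equals
\[
c^n\int_{\R^n}\prod_{j=1}^nU(v_j)k(v_{j+1},v_j)\dd v=c^n\tr(\Gamma_qU_\zeta)^n=c^n\tr M_\zeta^n.
\]
It lies in $[0,p_{n-1}]$. By Lidskii's trace theorem, $\nu^{-n}\tr M_\zeta^n$ tends to the algebraic multiplicity of $\nu$. Hence $\nu>0$ and $c\nu\le\lambda_\rho$.

Next take $Z_j=X_j$. The term $(w_n-qw_1)^2$ is then replaced by $w_n^2+q^2w_1^2$. Therefore
\[
p_n=c^n\int_{\R^n}b_1(v_1)b_2(v_n)\prod_{j=1}^{n-1}U(v_j)k(v_{j+1},v_j)\dd v,
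\]
where $b_1,b_2$ do not depend on $n$, $b_1$ is bounded, and $|b_2(v)|\le Ce^{-v^2/(2(1-q)^2)}\le Ce^{-v^2/(2\zeta)}$. Thus $p_n\le C'c^n\|(\Gamma_qU_\zeta)^{n-1}\|$. As $\Gamma_qU_\zeta$ and $M_\zeta$ have the same spectral radius, $\lambda_\rho\le c\nu$.
\end{proof}

For the rest of this section let $\zeta\in\mathcal S$ and
\[
m:=|\zeta|,\quad x:=\re\zeta,\quad r:=|q|\in(\tfrac13,1),\quad \psi:=\arg\sqrt\zeta,\quad G:=1+0.36m^2.
\]
Then $\sin^2\psi=\frac12(1-x/m)<0.148$. Put $A:=|1+\zeta|$, $B:=|1-\zeta|$ and $g:=(A+B)/2$. From $(AB)^2=(1+m^2)^2-4x^2\le1+0.267m^2$ we get
\[
AB\le1+0.134m^2,\qquad g^2=\tfrac12(1+m^2+AB)\le1+0.567m^2.
\]
So $g\le G$ and $g\sqrt{AB}\le G$. Since $r=B/A$ and $A-B=2x/g$, it follows that
\begin{equation}\label{eq:r}
\frac{1-r}{1+r}=\frac{x}{g^2}\ge\frac{x}{1.142},\qquad \frac{2x}{1-r}=gA\le G(1+m),\qquad \frac{2x\sqrt r}{1-r}\le G.
\end{equation}

\begin{lemma}\label{lem:form}
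The operators $M_\zeta$ are bounded and depend holomorphically on $\zeta\in\mathcal S$. With $\eta:=1/280$ and $\omega_n:=(1-\eta)r^n+\eta r^{-1/2}$,
\[
|\langle M_\zeta f,f\rangle|\le\sum_{n\ge0}\omega_n|f_n|^2\qquad\text{for }f=\sum_{n\ge0}f_n\hh_n.
\]
\end{lemma}

\begin{proof}
Let $W(y):=\exp(\frac{1-r}{1+r}\frac{y^2}{2})$. We first show that
\begin{equation}\label{eq:UW}
|U_\zeta|\le1-\eta+\eta W.
\end{equation}
Put $v=\sqrt\zeta\,y$ and $b=-\im v$. Then $|v|^2\ge6.7b^2$, so
\[
|U(v)|^2\le\frac{e^{2b}}{1+2b+6.7b^2}.
\]
The function $(e^{2b}-1-2b)/b^2$ is increasing and is smaller than $6.7$ at $b=1.4$. Hence $|U(v)|\le1$ for $b\le1.4$, and $|U(v)|\le e^a$ for $a:=b-1.4>0$. In the second case \eqref{eq:r} gives $W\ge e^{2b^2}\ge50e^{5.6a}$, so that $W-1\ge280(e^a-1)$. This proves \eqref{eq:UW}.

Under the isometry $f\mapsto f\sqrt\phi$ onto $L^2(\R)$, the operator $W^{1/2}\Gamma_rW^{1/2}$ becomes convolution with $(2\pi(1-r^2))^{-1/2}\exp(-\frac{ry^2}{2(1-r^2)})$. This function has integral $r^{-1/2}$. Thus $\|W^{1/2}\Gamma_{\sqrt r}\|^2\le r^{-1/2}$. Since $\Gamma_z$ is unitary for $|z|=1$, we conclude that
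\[
\int|U_\zeta|\,|\Gamma_zf|^2\dd\gamma\le\sum_n\omega_n|f_n|^2\qquad\text{whenever }|z|^2=r.
\]
By the Cauchy--Schwarz inequality, the form $\int U_\zeta\,\Gamma_{\sqrt q}f\;\overline{\Gamma_{\sqrt q}^*\tilde f}\dd\gamma$ in $(f,\tilde f)$ defines $M_\zeta$ as a bounded operator satisfying the stated estimate. The norms are uniformly bounded and the matrix entries in the basis $(\hh_n)$ are holomorphic. Hence $M_\zeta$ is holomorphic.
\end{proof}

\begin{lemma}\label{lem:hermite}
Let $u_n:=\int U_\zeta\hh_n\dd\gamma$ and $\theta:=1/(1+\frac{19}{4}x)$. Then $|u_0-1|\le m/2$ and
\[
\re u_0\ge1-0.51x,\quad |u_1|\le m^{3/2}\theta,\quad |u_2|\le\frac{m(1+x)\theta}{\sqrt2},\quad \sum_{n\ge3}|u_n|^2\le0.14m^2.
\]
\end{lemma}

\begin{proof}
The function $U$ is the characteristic function of a variable $Y$ with density $e^{y-1}$ on $(-\infty,1)$, and $\EE Y^2=1$. The $n$-th Hermite coefficient of $e^{iay}$ is $e^{-a^2/2}(ia)^n/\sqrt{n!}$. So for $\zeta>0$, and by analytic continuation for $\re\zeta>0$,
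\[
u_n=\frac{(i\sqrt\zeta)^n}{\sqrt{n!}}J_n(\zeta),\qquad J_n(\zeta):=\EE\big[Y^ne^{-\zeta Y^2/2}\big].
\]
In particular $|u_0-1|\le m/2$. Put $\kappa:=|\im\zeta|/x$, so $\kappa^2\le1.02$. For $a\ge0$, the derivative of $1-e^{-a}\cos\kappa a$ is at most $e^{-a}(1+\kappa^2a)\le1.02$. Taking $a=xY^2/2$ gives the bound on $\re u_0$.

Integration by parts gives $\EE[f(Y)+f'(Y)]=f(1)$ for $f(y)=y^ne^{-\zeta y^2/2}$. The cases $n=0,1$ read
\[
J_0-\zeta J_1=e^{-\zeta/2}=J_0+J_1-\zeta J_2.
\]
With $j:=J_2/(1+\zeta)$ we get $J_1=\zeta j$ and $J_0=e^{-\zeta/2}+\zeta^2j$. The relation $J_0'=-J_2/2$ becomes
\[
2\zeta^2j'+(1+5\zeta)j=e^{-\zeta/2}.
\]
On the other hand, with $a=\frac{19}4$ and $0<x\le\frac12$, the function $\theta(x)=1/(1+ax)$ satisfies
\[
2x^2\theta'+(1+5x)\theta=1+\frac{(5-a)x-a(a-3)x^2}{(1+ax)^2}\ge1-\frac{7x}{16}\ge e^{-x/2},
\]
where we used $(1+ax)^2\ge4ax$. Hence $x^{5/2}e^{-1/(2x)}(\theta(x)-j(x))$ is non-decreasing. It vanishes at $0$, so $j(x)\le\theta$. Therefore $|J_2(\zeta)|\le J_2(x)\le(1+x)\theta$ and $|j(\zeta)|\le\theta$. These are the bounds on $u_2$ and $u_1$.

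Finally, let $Q$ be the orthogonal projection onto the closed span of $\hh_n$, $n\ge3$. For $t\ge0$ we have $e^{-t}\sum_{n\ge3}t^n/n!=\frac12\int_0^t\tau^2e^{-\tau}\dd\tau\le t^2/(4e)$. Thus
\[
\|Qe^{iay}\|\le\frac{|a|^2}{2\sqrt e}\,e^{(\im a)^2},\qquad a\in\C.
\]
We apply this under the integrals in
\[
e\,U_\zeta(y)=\int_0^1e^\tau e^{i\tau\sqrt\zeta y}\dd\tau+e^{-i\psi}\int_0^\infty e^{-\tau e^{-i\psi}}e^{-i\tau\sqrt my}\dd\tau
\]
and obtain
\[
\|QU_\zeta\|\le\frac{m}{2e^{3/2}}\Big((e-2)e^{m\sin^2\psi}+\frac{2}{\cos^3\psi}\Big)\le0.371m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Put
\[
L:=\omega_1+\sqrt r\,m^{3/2}\theta,\qquad \Sigma:=\sum_{n\ge1}\frac{r^n|u_n|^2}{L-\omega_n}.
\]
We claim that
\begin{equation}\label{eq:gap}
L+\Sigma<1-0.51x\le|u_0|.
\end{equation}
Since $L-\omega_n\ge(1-\eta)(r-r^n)$ and $r/(1+r)\le\frac12$, Lemma~\ref{lem:hermite} gives
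\[
\Sigma\le\sqrt r\,m^{3/2}\theta+\frac{rm^2}{2(1-\eta)(1-r)}\big((1+x)^2\theta^2+0.14\big).
\]
Now use \eqref{eq:r} together with $m\le1.42x$, $\sqrt x\,\theta\le1/\sqrt{19}$ and $\omega_1-r\le\frac{3\sqrt3}{2}\eta(1-r)$. This yields
\[
\frac{L+\Sigma+0.51x-r}{1-r}\le0.01+0.255\,G(1+m)+0.389\,G+0.253\,G^2\big((1+x)^2\theta^2+0.14\big).
\]
As $(1+x)\theta$ decreases in $x$, we have the following upper bounds.
\[
\begin{array}{c|cccc}
 & m & G & (1+x)^2\theta^2 & \text{right side}\\ \hline
0<x\le0.1 & 0.142 & 1.0073 & 1 & 0.989\\
0.1\le x\le0.25 & 0.355 & 1.0454 & 0.557 & 0.971\\
0.25\le x<0.5 & 0.5 & 1.09 & 0.327 & 0.992
\end{array}
\]
The right side is always less than $1$, which proves \eqref{eq:gap}.

We now take the Schur complement with respect to the constants. Let $M'$ be the compression of $M_\zeta$ to $\hh_0^\perp$, and let $b:=\sum_{n\ge1}q^{n/2}u_n\hh_n$. Then $M_\zeta\hh_0=u_0+b$ and $M_\zeta^*\hh_0=\bar u_0+\bar b$. For $|z|\ge L$ and $f\perp\hh_0$, Lemma~\ref{lem:form} gives
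\[
|\langle(z-M')f,f\rangle|\ge\sum_{n\ge1}(L-\omega_n)|f_n|^2\ge(L-\omega_1)\|f\|^2.
\]
So $z-M'$ is invertible. For $f=(z-M')^{-1}b$, the same estimate and the Cauchy--Schwarz inequality give first $\sum(L-\omega_n)|f_n|^2\le\Sigma$ and then $|\langle f,\bar b\rangle|\le\Sigma$. The spectrum of $M_\zeta$ in $\{|z|\ge L\}$ consists of the zeros of
\[
z-u_0-\langle(z-M')^{-1}b,\bar b\rangle.
\]
By \eqref{eq:gap} and Rouch\'e's theorem on large annuli, there is exactly one such zero $\nu(\zeta)$. It is simple and $|\nu(\zeta)|>L$. Since $L$ is continuous in $\zeta$, the implicit function theorem shows that $\nu$ is holomorphic. Moreover, $|\nu-u_0|\le\Sigma<1-L<1-r\le2m$, so $\nu=1+O(m)$. Lemma~\ref{lem:fourier} identifies $\nu$ for real $\zeta$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The domains in Propositions~\ref{prop:away} and~\ref{prop:near} cover $\{|s|\le\frac12\}\setminus\{-\frac12\}$. In the $\zeta$-plane they overlap in an annular sector, and the two continuations agree at its real points. So they define a single continuation of $\ell$. It is holomorphic for $|s|<\frac12$, and it is smooth and zero-free on the closed disc without $-\frac12$. Since $1+\rho=2\zeta/(1+\zeta)$, Proposition~\ref{prop:near} also gives
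\[
h(s):=\ell(s)-\sqrt{e/\pi}\,\sqrt{1+2s}=O(|1+2s|)
\]
near $-\frac12$, in a sector $|\arg(1+2s)|<\frac\pi2+\varepsilon'$ in which $h$ is holomorphic. As $1+2s=(1+\rho)^2/(1+\rho^2)$, this proves \eqref{eq:edge}.

The rest is a standard step of singularity analysis \cite[Chapter~VI]{FS}. By Cauchy's estimates in the sector and smoothness elsewhere, the periodic function $f(\alpha):=h(-\frac12e^{i\alpha})$ satisfies $|f^{(j)}(\alpha)|\le C|\alpha|^{1-j}$ for $0<|\alpha|\le\pi$ and $0\le j\le3$. Split its $n$-th Fourier coefficient by a smooth cutoff at scale $1/n$. The part near $0$ is $O(n^{-2})$. After three integrations by parts, the other part is $O(n^{-3}\int_{1/n}^\pi\alpha^{-2}\dd\alpha)=O(n^{-2})$. So the $n$-th Taylor coefficient of $\ell$ equals
\[
\sqrt{e/\pi}\;2^n\binom{1/2}{n}+O(2^nn^{-2}),
\]
which has the form \eqref{eq:Casy}. The Taylor series therefore converges absolutely and uniformly on $|s|\le\frac12$, and by continuity its sum there is $\ell$.

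Finally, Lagrange inversion of $\rho=s(1+\rho^2)$ shows that the coefficient of $s^n$ in $\rho^{n-2i}$ is $\frac{n-2i}{n}\binom ni$. Hence the Taylor coefficients of $\ell$ are the $C_n$.
\end{proof}

For the other two theorems we use the scalar form of the eigenvalue equation introduced in \cite[Section~5]{ABDKP}. The next lemma continues its coefficients to the unit disc, by means of a recursion of the type given by Schl\"afli and Plackett for orthant probabilities \cite{Pl}. For $0<q<1$ put $t:=q^2$. Define functions on $[0,1]$ by $H_0:=1$ and
\begin{equation}\label{eq:H}
H_j(u):=\int_0^u\chi(y)H_{j-1}(t^2y)\dd y,\qquad \chi(y):=\frac{q(1-t)}{\pi(1-ty)\sqrt{(1-y)(1-t^2y)}}.
\end{equation}
Set $a_{2j}:=H_j(1)$ and $a_{2j+1}:=H_j(t)$. A primitive of $\chi$ is $-\frac2\pi\arcsin\sqrt{\frac{t(1-y)}{(1+t)(1-ty)}}$. Hence
\begin{equation}\label{eq:a23}
a_0=a_1=1,\qquad a_2=\frac2\pi\arctan q,\qquad a_3=a_2+\frac2\pi\arcsin s.
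\end{equation}

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item[(a)] On $0<q<1$, each $a_k$ is non-decreasing and at most $1/k!$, and $\Lambda=2\lambda_{-q}$ solves
\begin{equation}\label{eq:det}
\sum_{k=0}^\infty(-1)^ka_k(q)\Lambda^{-k}=0.
\end{equation}
\item[(b)] Let $j=\lfloor k/2\rfloor$. Then $a_k=\pi^{-j}q^{\binom k2}(1-t)^jb_k(t)$, where $b_k$ is a power series with non-negative rational coefficients that converges for $|t|<1$. In particular, for complex $|q|<1$,
\[
|a_k(q)|\le\Theta^{\lfloor k/2\rfloor}a_k(|q|),\qquad \Theta:=\frac{|1-q^2|}{1-|q|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_0:=1$ and $f_k(y):=\int_0^{qy}f_{k-1}\dd\gamma$. For $k\ge1$,
\[
\sup|f_k|=f_k(\infty)=\PP(\xi_1>0,\ 0<\xi_{i+1}<q\xi_i\text{ for }1\le i<k).
\]
This is non-decreasing in $q$ and at most $2^{-k}/k!$. We show that $a_k=2^kf_k(\infty)$.

Let $F_k(\sigma):=2\int_0^\infty f_k(\sigma y)\phi(y)\dd y$. Then $F_k(\infty)=f_k(\infty)$ and $F_k(1)=2f_{k+1}(\infty)$. For $k\ge2$ we have $F_k(0)=0$, and integration by parts gives
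\[
F_k'(\sigma)=\frac q\pi\int_0^\infty ye^{-(1+t\sigma^2)y^2/2}f_{k-1}(q\sigma y)\dd y=\frac{qt\sigma}{2\pi(1+t\sigma^2)\beta}\,F_{k-2}\Big(\frac{t\sigma}{\beta}\Big),
\]
where $\beta^2:=1+t\sigma^2+t^2\sigma^2$. Substitute $t\sigma^2=(1-t)u/(1-u)$. Then $1+t\sigma^2=\frac{1-tu}{1-u}$ and $\beta^2=\frac{1-t^2u}{1-u}$. The map $\sigma\mapsto t\sigma/\beta$ becomes $u\mapsto t^2u$, and $\sigma=1,\infty$ become $u=t,1$. The recursion turns into \eqref{eq:H} for $4^jF_{2j}(\sigma)=H_j(u)$. Thus $a_k=2^kf_k(\infty)$.

Put $f:=\sum(-z)^kf_k$ and $D(z):=\sum(-z/2)^ka_k$. From $S_\rho f_k=f_{k+1}(\infty)-f_{k+1}$ we get $(1-zS_\rho)f=D(z)$. Since $p_n=\int S_\rho^n1\dd\gamma$, it follows that $\sum p_nz^n=D(z)^{-1}\int f\dd\gamma$ for small $z$. This is a quotient of entire functions of $z$. By Pringsheim's theorem, $D(1/\lambda_\rho)=0$.

(b) Induction in \eqref{eq:H} shows that $H_j(u)$ equals $\pi^{-j}q^j(1-t)^jt^{j(j-1)}u^j$ times a power series in $(t,u)$ with non-negative rational coefficients. Put $u=t$ or $u=1$. For $u=1$, rationality follows because each power of $t$ in \eqref{eq:H} involves only finitely many of the rational numbers $\int_0^1y^n(1-y)^{-1/2}\dd y$. By monotone convergence, $b_k$ converges for $0<t<1$, and hence for $|t|<1$.
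\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Put $\alpha:=\rho/\pi$. By Lemma~\ref{lem:det}(b),
\[
a_{2j}\in\alpha^jt^{j(j-1)}\mathbb Q[[t]],\qquad a_{2j+1}\in\alpha^jt^{j^2}\mathbb Q[[t]].
\]
Treat $\alpha$ and $t$ as independent indeterminates. Then \eqref{eq:det} has a unique solution $\Lambda\in1+\alpha\,\mathbb Q[[\alpha,t]]$, and substituting $\alpha=\rho/\pi$, $t=\rho^2$ gives $2\sum K_n\rho^n$. The monomial $\alpha^{n-2i}t^i$ contributes a rational multiple of $\pi^{-(n-2i)}$ to $K_n$.

Modulo $t^2$ we have $a_2=-2\alpha+\frac23\alpha t$ and $a_3=-\alpha t$ by \eqref{eq:a23}, and $a_k=0$ for $k\ge4$. So \eqref{eq:det} becomes
\[
\Lambda^2-\Lambda-2\alpha+\alpha t\big(\tfrac23+\Lambda^{-1}\big)=O(t^2).
\]
With $R:=\sqrt{1+8\alpha}$, its solution is
\[
\frac\Lambda2=\frac{1+R}{4}+t\Big(\frac1{8R}-\frac18-\frac{\alpha}{3R}\Big)+O(t^2).
\]
For $k\ge1$, the coefficient of $\alpha^k$ in $(1+R)/4$ is $\pi^k\tau_k$. In the bracket it is
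\[
\frac{(-2)^k}{8}\binom{2k}{k}-\frac{(-2)^{k-1}}{3}\binom{2k-2}{k-1}=-\frac{8k-3}{6}\,\pi^k\tau_k.
\]
Take $k=n$ in the first expression and $k=n-2$ in the second.
\end{proof}

\section{Radius of convergence}\label{sec:radius}
Theorem~\ref{thm:all} already gives $r_0\ge\sqrt2-1$. To go further we continue $\lambda_\rho$ beyond $|s|=\frac12$ by means of \eqref{eq:det}. Put $w:=\frac\pi2(a_3-a_2)$. By \eqref{eq:a23} and analytic continuation, $\sin w=s$ for $|\rho|<1$. Multiplied by $\Lambda^2$, equation \eqref{eq:det} reads
\begin{equation}\label{eq:quad2}
\Lambda^2-\Lambda-\tfrac2\pi w+\widetilde E(\Lambda)=0,\qquad \widetilde E(\Lambda):=a_3\Big(1-\frac1\Lambda\Big)+\sum_{k\ge4}(-1)^ka_k\Lambda^{2-k}.
\end{equation}
By Lemma~\ref{lem:det}, the left side is jointly holomorphic in $|\rho|<1$ and $\Lambda\ne0$.

\begin{lemma}\label{lem:E}
If $|\rho|\le1/\sqrt3$, then $\frac\pi2\sup_\HH|\widetilde E|\le0.076\,\Theta+0.027\,\Theta^2$.
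\end{lemma}

\begin{proof}
We first bound the $a_k$ at $q=1/\sqrt3$, where $t=\frac13$. By \eqref{eq:a23}, $a_2=\frac13$ and $a_3<0.04824$. Since $\chi$ is increasing, $H_1(t^2y)\le\frac y9\chi(\frac19)\le0.0151y$ for $0\le y\le1$. Moreover,
\[
\int_0^1(1-ty)\chi(y)\dd y=\frac{q(1-t)}{\pi t}\log\frac{1+t}{1-t},\qquad\text{so}\qquad \int_0^1y\chi(y)\dd y=1-\frac{2\sqrt3}{\pi}\log2<0.2357.
\]
Hence $a_4\le0.0151\cdot0.2357<0.00356$ and $a_5\le H_1(t)H_1(t^3)<0.000243$. As $H_j(u)/u^j$ is increasing, $H_{j+1}(u)\le H_1(1)H_j(t^2u)\le\frac13t^{2j}H_j(u)$. Thus $a_{k+2}\le a_k/243$ for $k\ge4$.

Now let $|\rho|\le1/\sqrt3$, so that $\Theta\le2$. On $\HH$ we have $|1-1/\Lambda|\le1$ and $|1/\Lambda|\le2$. Lemma~\ref{lem:det} gives
\[
|\widetilde E|\le0.04824\,\Theta+\frac{4\cdot0.00356+8\cdot0.000243}{1-8/243}\,\Theta^2,
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
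\emph{Lower bound.}
For complex $\rho$ with $r:=|\rho|<1$, let $\kappa:=\tan|\arg\zeta|=2|\im\rho|/(1-r^2)$. Then $\Theta^2=1+\kappa^2$, and $\kappa\le1$ is equivalent to $|s|\le\frac12$. On $\{\kappa\le1\}$ the function $2\ell(s(\rho))$ is continuous and zero-free, and it is holomorphic in the interior. It solves \eqref{eq:quad2} by Lemma~\ref{lem:det}(a) and the identity theorem.

Now suppose that $r<1/\sqrt3$ and $\kappa\ge1$. Then $\kappa<\sqrt3$ and
\[
|\im s|=\frac{(1-r^2)|\im\rho|}{(1+r^2)^2-4(\im\rho)^2}=\frac{\kappa/2}{\big(\frac{1+r^2}{1-r^2}\big)^2-\kappa^2}\ge\frac\kappa6.
\]
The function $\sinh\big(0.076\sqrt{1+\kappa^2}+0.027(1+\kappa^2)\big)$ is convex in $\kappa$. It is less than $0.163$ at $\kappa=1$ and less than $0.264$ at $\kappa=\sqrt3$. So it is less than $\kappa/6$ on $[1,\sqrt3]$. By \eqref{eq:sinh} and Lemma~\ref{lem:E}, we may apply Lemma~\ref{lem:rouche}. Thus \eqref{eq:quad2} has a unique solution $\Lambda(\rho)\in\HH$. It is simple and not on $\partial\HH$, hence holomorphic in $\rho$.

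The set $\{r<1/\sqrt3,\ \kappa=1\}$ consists of two arcs. Each contains a point with $|\zeta|=1$, where $\re2\ell>\frac12$ by Proposition~\ref{prop:away}. Along the arcs no solution of \eqref{eq:quad2} meets $\partial\HH$. Hence $2\ell$ stays in $\HH$ and equals $\Lambda(\rho)$ there. By Morera's theorem, the two functions combine to a holomorphic function on $|\rho|<1/\sqrt3$. So $r_0\ge1/\sqrt3$.

\emph{Upper bound.}
Let $f(\rho):=\sum K_n\rho^n$. As $\lambda_\rho$ is real analytic on $(-1,1)$, we have $f(\rho)=\lambda_\rho$ for real $|\rho|<\min(r_0,1)$. Suppose that $r_0>1$. Then $f(e^\tau)$ is analytic at $\tau=0$, and for $\tau\le0$ it equals $\ell(1/(2\cosh\tau))$. By Proposition~\ref{prop:away}, the latter is an even $C^\infty$ function of $\tau$. So all odd derivatives of $f(e^\tau)$ vanish at $0$, and $f(\rho)=f(1/\rho)$ on the annulus $1/r_0<|\rho|<r_0$. This identity extends $f$ to a bounded entire function. Hence $f$ is constant, which contradicts $K_1=1/\pi$.
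\end{proof}

\end{document}
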